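# Complexation of DNA with Cationic Surfactant without the Mean-Field Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of Kuhn, Barbosa and Levin predicts how much cationic surfactant is needed to neutralize DNA. It rests on a lattice model with unscreened Coulomb forces, which it treats in mean field. We show that the exact free energy of this model can be calculated to any prescribed accuracy in a number of operations polynomial in the length of the DNA. This holds at every composition and for any fixed Coulomb coupling and hydrophobicity. The binding isotherm and the minimum surfactant concentration then follow with guaranteed error bounds. The main step is an inequality for the charge fluctuations of a $1/r$ chain that is valid at all temperatures.

PACS: 05.70.Ce, 61.20.Qg, 61.25.Hq

---

Delivering a gene without a virus means bringing a strongly anionic polymer up to an anionic membrane. Cationic lipids and surfactants make this possible by binding to the phosphate groups [1], and surfactant binding is highly cooperative [2,3]. Because these amphiphiles are toxic, one wants the smallest concentration at which they coat the DNA. Kuhn, Barbosa and Levin [4] obtained this concentration from a lattice model of the complex, replacing its Coulomb interaction by a mean field. Can their model be solved to any desired accuracy with the Coulomb interaction left intact? This letter shows that it can.

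In the model of Ref. [4] a DNA segment is a rod carrying $Z$ charges $-q$, a distance $b$ apart, in a solvent of dielectric constant $D$. Site $i$ holds a counterion ($\sigma_i=1$), holds a surfactant ($\tau_i=1$), or is bare ($y_i\equiv1-\sigma_i-\tau_i=1$). In units of $k_BT=1/\beta$, a configuration $\nu$ has energy

$$E(\nu)=\xi\sum_{i<j}\frac{y_iy_j}{j-i}-\chi\sum_{i<Z}\tau_i\tau_{i+1},\tag{1}$$

where $\xi=\beta q^2/(Db)$ is the Manning parameter and $\chi$ measures the attraction between neighboring tails. The free energy of the solution consists of association, solvation and mixing terms. The last two are explicit functions of the composition $n=(n_{\rm count},n_{\rm surf})$ of a complex, given by the Debye–Hückel and Flory theories, and we keep them unchanged. The difficulty is in the first,

$$\beta F_{\rm association}(n)=-\ln\Omega(n),\qquad \Omega(n)=\sum_{\nu:\,n(\nu)=n}e^{-E(\nu)}.\tag{2}$$

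An exact evaluation of this sum was judged impossible in Ref. [5], which used a mean-field bound. Reference [4] treated the hydrophobic term exactly, but the Coulomb mean field remained there and in later applications [6].

The resulting error can be extensive. For $n=(Z/2,0)$ the mean-field value of (2) is $(\xi/4)\sum_{i<j}(j-i)^{-1}-Z\ln2$. Now divide the chain into adjacent pairs and place one counterion at random in each pair. This trial state has energy lower by $\xi Z/8$ and entropy lower by $(Z/2)\ln2$. For DNA with $\xi=4.17$ and $Z=440$, the Gibbs variational principle therefore puts the mean-field value more than $76\,k_BT$ too high.

General methods for long-range chains do not remove this error. For interactions decaying as $r^{-\alpha}$, the all-temperature method of Achutha *et al.* [7] needs $\alpha>2$ and takes quasi-polynomial time. Recent polynomial-time methods need high temperature and summable interactions [8]. Both also cover quantum spins, but neither reaches $\alpha=1$, where two halves of the chain interact with an energy of order $Z$. Methods for Ising couplings of approximately low rank [9] do not apply either, since at strong coupling the number of large eigenvalues grows like $Z$.

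Let $Z\ge4$, $\xi>0$, and let $\chi$ be any real number. Put

$$\Gamma=1+\xi+|\chi|,\qquad L=2+\ln 2Z,$$

and write $c$ for numerical constants whose value may change from line to line. We shall prove the following.

*For any $0<\epsilon<1$, a deterministic procedure gives $\beta F_{\rm association}(n)$ for all $n$, with absolute error at most $\epsilon$, in at most*

$$\exp\Big[c\sqrt{L\,\big(\Gamma L+\ln(1/\epsilon)\big)}\Big]\tag{3}$$

*elementary operations on real numbers.*

The error refers to the whole complex. For $\epsilon=1/Z$ the cost is $Z^{c\sqrt\Gamma}$, and as $\epsilon\to0$ it grows more slowly than any power of $1/\epsilon$. We know of no earlier polynomial bound for a $1/r$ chain at arbitrary temperature, even without surfactant.

The derivation has four steps. We bound the charge fluctuations, show that every composition is reasonably probable at some chemical potentials, sum over configurations near a given charge profile, and finally locate that profile.

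To bound the fluctuations we need a measure of their size. Extend all sequences by zero outside the chain. Call the bond between $t$ and $t+1$ the cut $t$, and let $x_i=|i-t-\frac12|$. For a real sequence $u$ supported on one side of the cut, define $h_u(\ell)=\sum_{x_i<\ell}u_i$ and

$$\|u\|_t^2=\int_0^\infty h_u(\ell)^2\,\frac{d\ell}{\ell^2}=\sum_{i,j}\frac{u_iu_j}{\max(x_i,x_j)}.\tag{4}$$

If $v$ is supported on the other side, the Coulomb interaction of $u$ and $v$ is $\xi B(u,v)$, where

$$B(u,v)=\sum_{i,j}\frac{u_iv_j}{x_i+x_j}=\int_0^\infty\!\!\int_0^\infty\frac{2\,h_u(\ell)h_v(\ell')}{(\ell+\ell')^3}\,d\ell\,d\ell'.\tag{5}$$

Let $\tilde B$ be the same integral with $|h_uh_v|$ in place of $h_uh_v$. Apply the Cauchy–Schwarz inequality to $|h_u|(\ell'/\ell)^{1/4}$ and $|h_v|(\ell/\ell')^{1/4}$. Since $\int_0^\infty2(\ell'/\ell)^{1/2}(\ell+\ell')^{-3}d\ell'=\pi/(4\ell^2)$, we get

$$|B(u,v)|\le\tilde B(u,v)\le\frac\pi4\|u\|_t\|v\|_t.\tag{6}$$

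For a sequence on the whole chain, set $N_t(u)=\xi\big(\|u_{\le t}\|_t^2+\|u_{>t}\|_t^2\big)$.

Introduce chemical potentials $\mu=(\mu_{\rm count},\mu_{\rm surf})$ and the distribution $P_\mu(\nu)=e^{-E(\nu)+\mu\cdot n(\nu)}/\Xi$. Draw two independent configurations $\nu,\nu'$ from it, and let $\delta=y-y'$. Given signs $s_i=\pm1$, exchange the states of the two copies wherever $s_i=-1$. The total composition is conserved, and the total energy decreases by

$$\Delta_s=\xi\sum_{\substack{i<j\\ s_i\ne s_j}}\frac{\delta_i\delta_j}{j-i}-\chi\sum_{s_i\ne s_{i+1}}(\tau_i-\tau_i')(\tau_{i+1}-\tau_{i+1}').\tag{7}$$

The exchange is a bijection on pairs of configurations, so $\langle e^{\Delta_s}\rangle=1$. By Jensen's inequality, $\langle e^{\bar\Delta}\rangle\le1$, where $\bar\Delta$ is the average of $\Delta_s$ over any fixed distribution of signs.

We choose this distribution so that it cancels the Coulomb denominator. The two signs next to the cut $t$ are independent and unbiased. Moving outward on either side, the sign flips independently between distances $x$ and $x+1$ with probability $1/(2x+2)$. For two sites on the same side, the mean of $s_is_j$ telescopes to $\min(x_i,x_j)/\max(x_i,x_j)$. Their signs therefore differ with probability $|i-j|/[2\max(x_i,x_j)]$. For sites on opposite sides the probability is $1/2$.

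Let $S=\sum_{i=1}^Z1/x_i\le2L$. The mean number of flips along the chain is at most $S/2$, and the diagonal terms of (4) add up to at most $S$. Hence

$$\begin{aligned}\bar\Delta&\ge\tfrac14N_t(\delta)+\tfrac{\xi}{2}B(\delta_{\le t},\delta_{>t})-\Big(\tfrac\xi4+\tfrac{|\chi|}2\Big)S\\ &\ge\tfrac14\Big(1-\tfrac\pi4\Big)N_t(\delta)-\Gamma L,\end{aligned}\tag{8}$$

where the second line uses (6). The coefficient of $N_t$ exceeds $1/20$. As $N_t$ is convex, Jensen's inequality in the second copy gives

$$\big\langle e^{N_t(y-\langle y\rangle)/20}\big\rangle\le\big\langle e^{N_t(y-y')/20}\big\rangle\le e^{\Gamma L}.\tag{9}$$

This holds for every $\mu$ and every cut. Markov's inequality now yields, for any $\Lambda>0$,

$$P_\mu\Big[\max_{0\le t<2Z}N_t(y-\langle y\rangle)>20\Lambda\Big]\le2Ze^{\Gamma L-\Lambda}.\tag{10}$$

The same bound holds for $y-y'$. Thus the charge *fluctuations* on the two sides of a cut typically interact with an energy of order at most $\Gamma\ln Z$.

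We shall use this bound on finite intervals. For a sequence $u$ and an interval $J$, let $h^-(j)$ and $h^+(j)$ be the sums of $u$ over the first and the last $j$ sites of $J$. Let $Q(J)$ be the sum over all of $J$, and let $[j]$ be the smallest power of two not less than $j$. Define

$$A^\pm(J)=\sum_{j=1}^{|J|}\frac{h^\pm(j)^2}{[j]^2}.\tag{11}$$

For a cut $t$ at an end of $J$, the integral (4) for the restriction $u_J$ equals

$$\sum_{j=1}^{|J|}\frac{h^\pm(j)^2}{j^2-\frac14}+\frac{Q(J)^2}{|J|+\frac12}.$$

The sum here is also part of $N_t(u)/\xi$, so $\xi A^\pm(J)\le N_t(u)$.

Conversely, suppose that $\xi A^\pm(J)\le R$ for both signs. Squaring $Q(J)=h^-(j)+h^+(|J|-j)$, summing over $j$, and using $[j]<2j$ gives the first bound below. The preceding formula then gives the second:

$$\xi\,Q(J)^2\le16R|J|,\qquad \xi\|u_J\|_t^2\le22R.\tag{12}$$

The second bound holds for every cut not interior to $J$, because moving the cut away decreases (4).

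Our second step connects $P_\mu$ with the fixed composition in (2). Put $M=3\Gamma L$. We claim that for every $n$ there is a $\mu$ in the square $[-M,M]^2$ such that

$$P_\mu\big[n(\nu)=n\big]\ge e^{-c_0\Gamma L},\tag{13}$$

with $c_0$ a numerical constant. In particular, $\beta F_{\rm association}$ lies everywhere within $c_0\Gamma L$ of its convex envelope.

To prove (13), let $\bar n=Z[n+(1,1)]/(Z+3)$. This point is within 2 of $n$ in each coordinate and lies in the interior of the triangle of compositions. The function $\ln\Xi-\mu\cdot\bar n$ therefore has a minimum, at which $\langle n(\nu)\rangle=\bar n$. Each of the three site states then occurs at least $1/2$ times on average.

Changing one site changes $E$ by at most $2\Gamma L$. For any two states $a,a'$, with $\mu_{\rm bare}=0$, it follows that $1/2\le Ze^{\mu_{a'}-\mu_a+2\Gamma L}$. This places $\mu$ in the square.

Keep the configurations with $N_t(y-\langle y\rangle)\le60\Gamma L$ at all cuts in (10). Sort them by composition into at most $Z^2$ classes, and discard the classes of probability below $Z^{-3}$. The total probability removed is at most $2/Z$, so the mean composition $n^*$ of what remains is within 2 of $\bar n$ in each coordinate. By Carathéodory's theorem, $n^*=\theta_1k_1+\theta_2k_2+\theta_3k_3$ is a convex combination of three surviving compositions. Allowing repetitions, we may take all $\theta$'s positive. Three independent copies fall in these three classes with probability at least $Z^{-9}$.

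We now use a theorem of Stromquist and Woodall [10]: given $k$ finite non-atomic measures on an interval and $0\le\theta\le1$, some union of at most $k$ subintervals carries exactly the fraction $\theta$ of each measure.

Spread each bound particle uniformly over its lattice cell. Apply the theorem to the counterions and surfactants of the first two copies, with $k=4$ and $\theta=\theta_1/(\theta_1+\theta_2)$. Use the first copy on the resulting set and the second elsewhere. Combine this hybrid with the third copy in the same way, with $\theta=\theta_1+\theta_2$. The result has composition $n^*$ and at most 16 junctions.

Moving the junctions to the nearest bonds gives a configuration whose composition is within $c$ of $n$. The unused pieces form two more configurations, so we have only permuted the three copies on each of at most 17 intervals.

To estimate the cost of this permutation, write $y=\langle y\rangle+u$ in (1). Summed over the copies, the terms linear in $u$ and the terms internal to an interval are unchanged. By (6) and (12), the fluctuations on any two intervals interact with energy at most $c\Gamma L$ in absolute value, whichever copies they come from. The junctions contribute at most $c|\chi|$. The probability of the triple is thus multiplied by at least $e^{-c\Gamma L}$, and each new triple has at most $cZ^{16}$ preimages.

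Compositions within $c$ of $n$ therefore have total probability at least $e^{-c\Gamma L}$. A bounded number of single-site changes reaches $n$ exactly. Each change multiplies the probability by at least $e^{-2\Gamma L-2M}$ and has at most $2Z$ preimages. This proves (13).

The third step is to sum over configurations close to a given profile $p\in\{0,1\}^Z$. From now on $u=y-p$. Pad the chain with inert sites, on which $u=\tau=0$, until its length is a power of two less than $2Z$. Call the intervals obtained by repeated halving *blocks*. For a tolerance $0<\eta<1$, put

$$\Lambda=\Gamma L+\ln(2Z/\eta),\qquad R=80\Lambda.$$

A configuration is *regular* if $\xi A^\pm(I)\le R$ for every block $I$. Let $\Omega_p(n)$ be the part of $\Omega(n)$ coming from regular configurations. We show how to calculate every $\Omega_p(n)$ within a factor $e^{\pm\eta}$.

Give each configuration of a block a *label*. It records the composition, the values of $\tau$ at the two ends, and the integers $\sum_jh^\pm(j)$, $\sum_jh^\pm(j)^2$ and $|I|^2A^\pm(I)$. There are at most $Z^c$ labels, and the label fixes $Q(I)$.

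The labels of the two halves $I_1,I_2$ determine the label of $I$. Indeed, for $1\le j\le|I_2|$ we have $h_I^-(|I_1|+j)=Q(I_1)+h^-_{I_2}(j)$ and $[\,|I_1|+j\,]=|I|$, and similarly from the other end.

Fix the configuration outside $I$ and the label of the configuration $a$ inside it. As a function of $a$, the Boltzmann factor is proportional to $w_I(a)e^{-\Phi}$. Here $w_I$ contains the internal terms and the terms linear in $u_I$, and does not depend on the outside. The remaining exponent is

$$\Phi=\xi B(u_I,u_{\rm left})+\xi B(u_I,u_{\rm right}).$$

For a regular configuration, each of these two terms satisfies $\xi\tilde B\le c\Lambda$. To see this, let $v$ be the outside sequence and split the integral at $\ell'=|I|$. The range $\ell'\le|I|$ involves only the adjacent block of the same size, so (6) and (12) apply.

For the other range, note that an interval of $j$ sites is a union of blocks, at most two of each size. By (12), the sum of $u$ over it is at most $c\sqrt{Rj/\xi}$ in absolute value. Hence $|h_{u_I}|\le c\sqrt{R|I|/\xi}$ and $|h_v(\ell')|\le c\sqrt{R\ell'/\xi}$. This range contributes at most $cR\sqrt{|I|}\int_{|I|}^\infty\ell'^{-3/2}d\ell'\le cR$.

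We can now expand $e^{-\Phi}$ in multipole moments. Divide $\frac12\le\ell<|I|$ into shells $[2^k,2^{k+1})$ with midpoints $\ell_k$. On each shell,

$$\frac2{(\ell+\ell')^3}=\sum_{m\ge0}(m+1)(m+2)\frac{(\ell_k-\ell)^m}{(\ell_k+\ell')^{m+3}}.\tag{14}$$

This gives $\Phi=\sum_{k,m}g_{km}X_{km}$, where the coefficients $g_{km}$ depend only on the outside and

$$X_{km}=\int_{{\rm shell}\ k}h_{u_I}(\ell)\,(\ell_k-\ell)^m\,d\ell .$$

The index $k$ runs over the shells at both ends of $I$. The range $\ell\ge|I|$ adds one moment of order zero, namely $Q(I)$. There are at most $4L$ moments of each order.

Multiply the $m$th term of (14) by $2^m$ and take absolute values. Since $|\ell-\ell_k|\le\ell_k/3$, the sum is at most $2(\ell_k/3+\ell')^{-3}$, which is at most 64 times the left side of (14). The bound on $\tilde B$ then shows that

$$\Phi(z)\equiv\sum_{k,m}z^{m+1}g_{km}X_{km}\quad\text{satisfies}\quad|\Phi(z)|\le c_1\Lambda\quad\text{for }|z|\le2,\tag{15}$$

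with $c_1$ a numerical constant.

By Cauchy's estimate, the coefficient of $z^d$ in $e^{-\Phi(z)}$ is at most $2^{-d}e^{c_1\Lambda}$ in absolute value. Truncating at degree $K$ and setting $z=1$ therefore approximates $e^{-\Phi}$ with relative error at most $2^{-K}e^{2c_1\Lambda}$. We take $K=\lceil(2c_1+1)\Lambda/\ln2\rceil$, which makes this error at most $e^{-\Lambda}$.

The truncation is a linear combination of the monomials $\prod X_{km}^{\alpha_{km}}$ with $\sum(m+1)\alpha_{km}\le K$. For any $\gamma>0$, their number $r$ obeys

$$r\le e^{\gamma K}\prod_{m\ge1}(1-e^{-\gamma m})^{-4L}\le\exp\Big(\gamma K+\frac{2\pi^2L}{3\gamma}\Big).\tag{16}$$

Choosing $\gamma=\sqrt{L/K}$ gives $r\le e^{c\sqrt{L\Lambda}}$.

The summation proceeds from small blocks to large ones. Each current block carries a list of configurations $a$ with weights $\lambda(a)\ge0$. We begin with single sites and unit weights. To merge two halves, form all pairs of entries and multiply their weights. At every level, including the first, delete the entries for which $\xi A^+(I)$ or $\xi A^-(I)$ exceeds $R$.

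After each merge, shorten the list separately for each label, preserving $\sum_a\lambda(a)w_I(a)\prod X_{km}(a)^{\alpha_{km}}$ for all $r$ monomials. If more than $r$ entries remain, their vectors of weighted monomials are linearly dependent. Find a dependence by Gaussian elimination and shift the weights along it until one vanishes. Repeating this leaves at most $r$ entries per label, all with nonnegative weights.

To bound the error, consider all ways of choosing one entry from each current list. Add up $e^{-E}\prod\lambda$ over the choices that form a regular configuration of composition $n$. Initially this total is $\Omega_p(n)$, and merging does not change it.

When the list of $I$ is shortened, fix the entries of the other lists and the label in $I$. These determine the total composition and whether the configuration is regular. If it is regular, the truncated expansion holds for every entry with that label, and its weighted sum is preserved exactly. All the true terms are nonnegative. The total therefore changes, up or down, by at most a factor

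$$\frac{1+e^{-\Lambda}}{1-e^{-\Lambda}}\le\exp(3e^{-\Lambda}).$$

There are fewer than $2Z$ merges, and $6Ze^{-\Lambda}\le\eta$. The last list thus gives every $\Omega_p(n)$ within a factor $e^{\pm\eta}$. The cost is polynomial in $Z$, $K$ and $r$, hence at most $e^{c\sqrt{L\Lambda}}$. The same procedure works with any one site constrained to be bare.

The fourth step is to find suitable profiles. Say that $p$ is *adapted* to $\mu$ if its partial sums from the left end are within 2 of those of $\langle y\rangle$. Then $N_t(p-\langle y\rangle)\le64\xi\le20\Lambda$. Since $\sqrt{N_t}$ is a norm, (10) shows that irregular configurations have probability at most $\eta$.

Cover the square $[-M,M]^2$ by a grid of spacing $1/Z$, starting at $(-M,-M)$. At this corner each site is occupied with probability at most $2e^{-\Gamma L}\le1/Z$, so the bare profile $p\equiv1$ is adapted. One grid step changes every probability by a factor less than 3. With the old profile, irregular configurations thus have probability at most $3\eta$ at the new point.

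Take $\eta\le1/(6Z)$ and calculate $\sum_n\Omega_p(n)e^{\mu\cdot n}$ with and without site $i$ constrained to be bare. The ratio, clipped to $[0,1]$, gives the new $\langle y_i\rangle$ within $6\eta\le1/Z$. Rounding down the partial sums of these estimates defines a profile adapted to the new point. Errors do not accumulate, and we obtain an adapted profile at every grid point.

Finally, set $\eta=\epsilon e^{-c_0\Gamma L}/(12Z)$. For each $n$, keep the largest estimate of $\Omega_p(n)$ found on the grid. We always have $\Omega_p(n)\le\Omega(n)$. At the grid point nearest to the $\mu$ of (13), the composition $n$ has probability at least $e^{-c_0\Gamma L}/3$, so there $\Omega_p(n)\ge(1-\epsilon/4)\Omega(n)$. The retained estimate is therefore within a factor $e^{\pm\epsilon}$ of $\Omega(n)$. There are at most $cM^2Z^3$ summations, each with $\Lambda\le c[\Gamma L+\ln(1/\epsilon)]$. This proves (3).

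We can now return to the amount of surfactant. For dilute DNA in excess salt, the free energy per complex in units of $k_BT$ has the form $G(n)-n_{\rm surf}\ln(\rho_{\rm surf}v_0)$. Here $\rho_{\rm surf}$ is the density of free surfactant and $v_0$ is a reference volume. The function $G$ is $\beta F_{\rm association}$ plus the explicit solvation and mixing terms, and does not depend on $\rho_{\rm surf}$.

Following Ref. [4], call a nearly coated complex a surfoplex. To be definite, require $n_{\rm surf}\ge\phi Z$ for a chosen $0<\phi\le1$. A surfoplex minimizes the free energy exactly when some such $n$ does at least as well as every less coated $n'$. This means $\rho_{\rm surf}\ge\rho_{\min}$, where

$$\ln(\rho_{\min}v_0)=\min_{n:\,n_{\rm surf}\ge\phi Z}\ \ \max_{n':\,n'_{\rm surf}<\phi Z}\ \frac{G(n)-G(n')}{n_{\rm surf}-n'_{\rm surf}}.\tag{17}$$

Every denominator is at least one. *The minimum surfactant concentration of the model is therefore determined within a factor $e^{\pm2\epsilon}$, with all Coulomb correlations along the chain included, at the cost (3).*

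If the composition is allowed to fluctuate, the binding isotherm $\langle n_{\rm surf}\rangle/Z$ is a ratio of positive sums. It is obtained within the same factor at every concentration. At finite DNA density, minimizing with the calculated values gives a free energy per complex within $2\epsilon k_BT$ of the true minimum of the model.

Inequality (9) also shows that ordinary Monte Carlo sampling equilibrates in polynomial time if the chemical potentials are raised slowly. Let $T$ be the heat-bath update of a random site, and let ${\cal E}(f)=\langle f(1-T)f\rangle$. Take $0\le f\le3$, and write its variance as $\frac12\langle[f(\nu)-f(\nu')]^2\rangle$. Pairs with $\max_tN_t(y-y')>20\Lambda$ contribute at most $5\eta$.

Join each remaining pair by copying $\nu'$ onto $\nu$ from left to right. At step $t$, the intermediate configuration and its complementary hybrid determine the pair. By (6) and (7), their joint probability is at least $e^{-9\Lambda}$ times that of the pair. For $\mu$ in the square, each single-site move has probability at least $e^{-c\Lambda}$. The Cauchy–Schwarz inequality along the path, followed by summation over the complementary hybrid, gives

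$${\rm Var}\,f\le e^{c\Lambda}{\cal E}(f)+5\eta.\tag{18}$$

The operator $T$ is an average of orthogonal projections, so ${\rm Var}\,Tf\le{\rm Var}\,f-{\cal E}(f)$. It also preserves $0\le f\le3$. After $e^{c\Lambda}$ updates the variance is thus at most $6\eta$.

The bare chain has density at most 3 relative to $P_\mu$ at the corner of the grid. So does each grid distribution relative to the next. Each of the at most $cMZ$ steps therefore adds at most $c\sqrt\eta$ to the error in total variation. Choosing $\sqrt\eta=\epsilon/(cMZ)$, we sample $P_\mu$ anywhere in the square to accuracy $\epsilon$ in $(Z^\Gamma/\epsilon)^c$ updates.

These results remove the mean-field approximation from the association free energy, and leave the other assumptions of Ref. [4] in place. The constants in (3) are large and have not been optimized. The bound establishes polynomial growth with $Z$, but it does not promise a practical running time at $Z=440$. No numerical isotherm or new comparison with experiment is reported here.

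**ACKNOWLEDGMENTS**

Several tools used above are borrowed. Exchanging parts of two replicas is a standard device; see, for example, Ref. [11]. Inequality (6) is an instance of Schur's test for homogeneous kernels [12]. The expansion on shells follows the fast multipole method [13], and the shortening of lists is Carathéodory recombination [14]. The sampling argument combines canonical paths [15] with the use of weak Poincaré inequalities in annealing [16].

---

[1] P. L. Felgner and G. M. Ringold, Nature **337**, 387 (1989).

[2] I. Satake and J. T. Yang, Biopolymers **15**, 2263 (1976).

[3] K. Shirahama, K. Takashima and N. Takisawa, Bull. Chem. Soc. Jpn. **60**, 43 (1987).

[4] P. S. Kuhn, M. C. Barbosa and Y. Levin, *Complexation of DNA with cationic surfactant*, arXiv:cond-mat/9904447.

[5] P. S. Kuhn, Y. Levin and M. C. Barbosa, Chem. Phys. Lett. **298**, 51 (1998).

[6] P. S. Kuhn, Y. Levin and M. C. Barbosa, Physica A **274**, 8 (1999); P. S. Kuhn, Y. Levin, M. C. Barbosa and A. P. Ravazzolo, *Amphiphile adsorption on rigid polyelectrolytes*, arXiv:0709.4490.

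[7] R. Achutha, D. Kim, Y. Kimura and T. Kuwahara, *Provably efficient simulation of 1D long-range interacting systems at any temperature*, arXiv:2409.02819.

[8] J. Sánchez-Segovia and Á. M. Alhambra, *Efficient quantum Monte Carlo through cluster expansions*, arXiv:2610.03893; H. Putterman, A. Zlokapa and J. Cotler, *When quantum thermal states look classical*, arXiv:2607.28536.

[9] F. Koehler, H. Lee and A. Risteski, *Sampling approximately low-rank Ising models: MCMC meets variational methods*, arXiv:2202.08907.

[10] W. Stromquist and D. R. Woodall, J. Math. Anal. Appl. **108**, 241 (1985).

[11] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[12] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1934), Chap. IX.

[13] L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987).

[14] C. Litterer and T. Lyons, Ann. Appl. Probab. **22**, 1301 (2012).

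[15] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[16] M. Röckner and F.-Y. Wang, J. Funct. Anal. **185**, 564 (2001); B. Huang, S. Mohanty, A. Rajaraman and D. X. Wu, *Weak Poincaré inequalities, simulated annealing, and sampling from spherical spin glasses*, arXiv:2411.09075.
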